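# The sharp weak order of the Euler scheme for degenerate Lévy-driven SDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a possibly completely degenerate SDE driven by Lévy noise of order $\alpha\in(0,2]$. Suppose that the coefficients and the test function have smoothness $p$, that the coefficients are at least Lipschitz, and that the large jumps have a moment of order $p$. Mikulevičius proved that the Euler scheme has weak order $p/\alpha-1$ when $\alpha<p\le2\alpha$. We prove that the order is $\min(1,p/\alpha)$ for every $p>0$, with at most a logarithmic loss at $p=\alpha$. This exponent is optimal separately in the smoothness of the coefficients, the smoothness of the test function, and the tail moment. In particular, degenerate diffusions with $C_b^{1,1}$ coefficients and test function have weak order one.

## 1. Introduction

### 1.1. Setting

We use the model of [8]. Fix $\alpha\in(0,2]$ and consider in $\mathbb R^d$
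$$
dX_t=a(X_t)\,dt+b(X_t)\,dW_t+G(X_{t-})\,dZ_t,\qquad 0\le t\le T. \tag{1.1}
$$
Here $a=0$ if $\alpha<1$, and $b=0$ if $\alpha<2$. The process $W$ is a multidimensional Wiener process, and $Z$ is a multidimensional Lévy process with characteristic exponent
$$
\int\big[e^{i\xi\cdot v}-1-i\,\xi\cdot v\,\mathbf 1_{\{|v|\le1\}}\mathbf 1_{\{\alpha>1\}}\big]\pi(dv).
$$
We take $X_0,W,Z$ independent. No nondegeneracy is assumed.

Let $0=t_0<\dots<t_n=T$ be any deterministic grid of mesh at most $\delta\le1$, and let $\eta(t)$ be the largest grid point not exceeding $t$. The Euler scheme and its weak error are
$$
dY_t=a(Y_{\eta(t)})\,dt+b(Y_{\eta(t)})\,dW_t+G(Y_{\eta(t-)})\,dZ_t,\qquad Y_0=X_0,
$$
$$
\operatorname{Err}(g)=Eg(Y_T)-Eg(X_T).
$$

Write $p=\ell+\theta$ with $\ell\in\{0,1,\dots\}$ and $\theta\in(0,1]$. As in [8], $\tilde C^p$ consists of the functions whose derivatives of orders $0,\dots,\ell$ are bounded and whose derivatives of order $\ell$ are $\theta$-Hölder. Its norm is $|\cdot|_p$, and $|\cdot|_0$ is the supremum norm. Thus $\tilde C^2=C_b^{1,1}$. Our hypothesis is
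$$
|a|_{p\vee1}+|b|_{p\vee1}+|G|_{p\vee1}+\int_{|v|\le1}|v|^\alpha\pi(dv)+\int_{|v|>1}|v|^p\pi(dv)\le K. \tag{$H_p$}
$$

### 1.2. Previous results

The best results we know without nondegeneracy are the following.

* Protter and Talay [12] obtained order one with four derivatives and eight moments; see also [2].
* The main theorem of Mikulevičius [8] states that if $\alpha<p\le2\alpha$ and $(H_p)$ holds, then $|\operatorname{Err}(g)|\le C|g|_p\,\delta^{p/\alpha-1}$. This is order one only at $p=2\alpha$, and the exponent tends to zero as $p\downarrow\alpha$.
* For scalar Brownian equations, including delay equations, Clément, Kohatsu-Higa and Lamberton [1, Theorem 10] obtained order one with $C_b^3$ coefficients and test function.
* Strong error estimates give weak order at most $\min(p,1,\alpha)/\alpha$; see (2.4) below, and [10] for stable-like noise.

When the equation has a nondegenerate $\alpha$-stable main part, Mikulevičius and Zhang [11, Theorem 3] obtained, for $p<3$, the rate
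$$
\varphi_p(\delta)=\begin{cases}\delta^{p/\alpha},&p<\alpha,\\ \delta\,(1+|\log\delta|),&p=\alpha,\\ \delta,&p>\alpha,\end{cases}
$$
for test functions of smoothness $\alpha+p$. Nondegeneracy also permits non-Lipschitz coefficients [3, 5, 9, 11], which we do not consider.

### 1.3. New results

The rate $\varphi_p$ holds without nondegeneracy, and for test functions of smoothness only $p$.

**Theorem 1.** *Let $\alpha\in(0,2]$ and $p>0$, and assume $(H_p)$. Then*
$$
|\operatorname{Err}(g)|\le C\,|g|_p\,\varphi_p(\delta)\qquad\text{for all }g\in\tilde C^p,
$$
*where $C$ depends only on $\alpha,p,K,T$ and the dimensions.*

*When $p=\alpha$, the logarithm can be omitted if $\alpha\le1$, or if*
$$
\int_{|v|\le1}|v|^{\alpha_0}\pi(dv)<\infty\quad\text{for some }\alpha_0<\alpha. \tag{1.2}
$$
*In the latter case $C$ also depends on $\alpha_0$ and on this integral.*

Here are three consequences.

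1. Under the hypotheses of the main theorem of [8], the weak order is **one throughout the range** $\alpha<p\le2\alpha$.
2. Degenerate diffusions in any dimension have weak order one when $a,b,g\in C_b^{1,1}$. So do jump-diffusions with $G\in C_b^{1,1}$, finite variance and Blumenthal–Getoor index below $2$.
3. Let $Z$ be symmetric $\lambda$-stable with $\lambda<2$, let $b=0$, and let $a=0$ if $\lambda<1$. If $a,G\in\tilde C^{\lambda\vee1}$ and $g\in\tilde C^\lambda$, then every order below one holds: take $p<\lambda<\alpha$ close to $\lambda$. Stable drivers do not satisfy the hypotheses of [8].

The exponent in Theorem 1 cannot be improved, even if two of the three assumptions involving $p$ are strengthened arbitrarily.

**Theorem 2.** *Let $0<p\le\alpha\le2$, $T=1$ and $t_i=i/n$. In each of the following classes there are an equation satisfying $(H_p)$ and a test function such that*
$$
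\operatorname{Err}(g)\ge c\,n^{-p/\alpha}(\log n)^{-4}\quad\text{for all large }n:
$$

* *(a) the coefficients are in $C_b^\infty$, the jumps are bounded, and $g\in\tilde C^p$;*
* *(b) (for $p\ge1$) $g\in C_b^\infty$, the jumps are bounded, and the coefficients are in $\tilde C^p$;*
* *(c) the coefficients and $g$ are in $C_b^\infty$.*

*The logarithm can be dropped if $\pi$ may depend on $n$, with $K$ fixed. For $\alpha=2$, (a) and (b) hold without the logarithm for fixed equations with no jumps. Finally, for every $\alpha$ there is an example with $C_b^\infty$ data and bounded jumps for which $\operatorname{Err}(g)\ge c/n$.*

Thus, for $p\ne\alpha$ and for $K$ and the dimensions large enough, the worst-case error under $(H_p)$ is exactly of order $\delta^{\min(1,p/\alpha)}$. We do not determine whether the logarithm in Theorem 1 is necessary when $p=\alpha>1$ and (1.2) fails.

### 1.4. Method

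When $\min(p,\alpha)\le1$, Theorem 1 reduces to a routine strong estimate. The substance is the case $p,\alpha>1$.

We linearize the error and pair it with an adjoint process, following the duality method of [4, 1]. That method continues with two integrations by parts, which cost derivatives. We use martingale energy estimates instead, an idea suggested by J. Zhang's $L^2$-regularity theorem for BSDEs [13].

For jumps, the adjoint must be evaluated at a displaced process that does not solve the SDE. The main step, in Section 5, approximates this process by true solutions restarted on dyadic time scales. The dyadic telescoping is in the spirit of sewing arguments [7]. Mollification at scale $\delta^{1/\alpha}$ is used as in [8, 9].

## 2. Reduction to bounded jumps

By a linear time change and conditioning, assume that $T\le1$ and that $X_0$ is deterministic. Constants will be uniform in $X_0$, in $T\le1$ and in the grid. By decreasing $p$, we may assume
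$$
p\le\alpha\ \text{ if }\alpha\le1,\qquad p\le2\ \text{ if }1<\alpha<2,\qquad p\le3\ \text{ if }\alpha=2.
$$
If $1<p=\alpha<2$ and (1.2) holds, take $\alpha_0\in(1,\alpha)$ and apply the first assertion of Theorem 1 with $\alpha_0$ in place of $\alpha$. So the removal of the logarithm needs proof only for $\alpha\le1$ and $\alpha=2$.

Let $\varphi$ denote the rate claimed in Theorem 1, and put
$$
\varepsilon=\delta^{1/\alpha},\qquad \kappa=p\wedge\alpha,\qquad\text{so that}\quad \delta\le\varepsilon^\kappa\le\varphi .
$$
We write $E_s=E[\,\cdot\mid\mathcal F_s]$, $\|\xi\|_q=(E|\xi|^q)^{1/q}$ and $\|\xi\|_{2,s}=(E_s|\xi|^2)^{1/2}$.

Write $Z=Z^0+Z^1$, where $Z^1$ is the compound Poisson process of jumps of size greater than one. Set
$$
L_t=(t,W_t,Z^0_t)\in\mathbb R^k,\qquad \sigma=(a,b,G),
$$
omitting the time block if $\alpha<1$ and the Wiener block if $\alpha<2$. For predictable $h$ and $q\ge\alpha$,
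$$
E_s\sup_{s\le r\le t}\Big|\int_s^rh\,dL\Big|^q\le C_q\,E_s\int_s^t|h_r|^q\,dr. \tag{2.1}
$$
For $q\le1$ this follows from subadditivity of $|\cdot|^q$. For $1<q\le2$ it follows from the Burkholder–Davis–Gundy inequality and subadditivity of $|\cdot|^{q/2}$. For $q>2$ it is Kunita's inequality [6].

Let $X^{s,x}$ be the flow and $P_t$ the semigroup of
$$
dU_t=\sigma(U_{t-})\,dL_t. \tag{$*$}
$$
From (2.1) and Gronwall's lemma we get
$$
\big\|\sup_t|X^{s,y}_t-X^{s,x}_t|\big\|_q\le C_q|y-x|\qquad(0<q<\infty), \tag{2.2}
$$
$$
\|X^{s,x}_t-x\|_\alpha\le C(t-s)^{1/\alpha},\qquad
\|X^{s,y}_t-X^{s,x}_t-(y-x)\|_\alpha\le C|y-x|(t-s)^{1/\alpha}. \tag{2.3}
$$
If $Z^1=0$, then $E|Y_t-Y_{\eta(t)}|^\alpha\le C\delta$, and the same argument gives
$$
\big\|\sup_t|Y_t-X_t|\big\|_\alpha\le C\varepsilon. \tag{2.4}
$$

**Proposition 3.** *Suppose $Z^1=0$. Then*

1. *$|P_tg|_p\le C|g|_p$ for $t\le1$;*
2. *$|\operatorname{Err}(g)|\le C|g|_p\,\varphi$.*

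If $\kappa\le1$, then $p=\kappa$, and the proposition is immediate from (2.2) and (2.4). The case $\kappa>1$ occupies Sections 3–5.

**Proof of Theorem 1 from Proposition 3.** We need two elementary bounds. First let $\Phi_vf(x)=f(x+G(x)v)$. The map $x\mapsto x+G(x)v$ has Lipschitz constant at most $C(1+|v|)$. If $p>1$, the $\tilde C^{p-1}$ norm of its derivative has the same bound. The chain rule gives
$$
|\Phi_vf|_p\le C(1+|v|)^p|f|_p. \tag{2.5}
$$
Second, let $\xi=\int_0^th\,dL$ with $|h|\le C$ and $t\le\delta$. Then
$$
\sup_y|Ef(y+\xi)-f(y)|\le C\varepsilon^\kappa|f|_p. \tag{2.6}
$$
Indeed $E|\xi|^\kappa\le C\varepsilon^\kappa$, which suffices if $\kappa\le1$. If $\kappa>1$, use Taylor's formula and $|E\xi|\le C\delta$.

The probability that some grid step contains two jumps of $Z^1$ is at most $C\delta$. Condition on a path of $Z^1$ outside this event, with jumps $v_1,\dots,v_N$. The grid splits into $M\le2N+1$ consecutive blocks. Each block is either a run of steps without large jumps or a single step with one large jump.

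Let $S_i$ and $\tilde S_i$ be the conditional transition operators of $X$ and $Y$ across block $i$. We claim that
$$
|S_if|_p\le c_i|f|_p,\qquad |(\tilde S_i-S_i)f|_0\le c_i\,\varphi\,|f|_p, \tag{2.7}
$$
with $c_i=C\ge1$ for a run, and $c_i=C(1+|v|)^p$ for a step with jump $v$.

For a run this is Proposition 3. For a step of length $t$ whose jump occurs after time $s$,
$$
S_i=P_s\Phi_vP_{t-s},\qquad \tilde S_if(x)=Ef\big(x+G(x)v+\sigma(x)L_t\big).
$$
The first bound in (2.7) follows from (2.5) and Proposition 3(1). By these and (2.6), both $S_if$ and $\tilde S_if$ are uniformly within $C(1+|v|)^p\varepsilon^\kappa|f|_p$ of $\Phi_vf$. This proves (2.7).

The $\tilde S_i$ are contractions for $|\cdot|_0$, and
$$
\tilde S_1\cdots\tilde S_M-S_1\cdots S_M=\sum_i\tilde S_1\cdots\tilde S_{i-1}(\tilde S_i-S_i)S_{i+1}\cdots S_M.
$$
So the conditional error is at most $\varphi\,|g|_p\,C^{N+1}\prod_{i\le N}(1+|v_i|)^p$. Finally,
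$$
E\Big[C^N\prod_{i\le N}(1+|v_i|)^p\Big]=\exp\Big(T\int_{|v|>1}\big[C(1+|v|)^p-1\big]\pi(dv)\Big),
$$
which is bounded under $(H_p)$. ∎

## 3. Smoothing and energy estimates

In Sections 3–5 we assume $Z^1=0$, $\alpha>1$, $p>1$ and $|g|_p\le1$.

### 3.1. Smoothing

Define a constant $\Lambda\ge1$ and two moduli of continuity by
$$
\begin{array}{llll}
p\le2:&\Lambda=\varepsilon^{p-2},&\omega(\rho)=\min(1,\rho^{p-1},\Lambda\rho),&\omega_2(\rho)=\Lambda\min(1,\rho/\varepsilon);\\[2pt]
p>2:&\Lambda=1,&\omega(\rho)=\min(1,\rho),&\omega_2(\rho)=\min(1,\rho^{p-2}).
\end{array}
$$
Directly from the definitions,
$$
\min(1,\rho)\le\omega(\rho)\le\rho^{\kappa-1},\qquad
\omega(\rho)\le\varepsilon^{\kappa-\alpha}\rho^{\alpha-1},\qquad
\Lambda\omega\le\omega_2\le\Lambda. \tag{3.1}
$$
If $\alpha=2$, then $\delta\Lambda=\varepsilon^\kappa$.

Both moduli are concave and nondecreasing, so $\omega(\lambda\rho)\le(1+\lambda)\omega(\rho)$. Hence, for $q\ge1$, the bound $\|\xi\|_q\le C\rho$ implies $\|\omega(|\xi|)\|_q\le C'\omega(\rho)$. The same holds for $\omega_2$ and for conditional norms. We use this without further comment.

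Call $f\in C_b^\infty$ *regular* if, with $C$ independent of $\varepsilon$,
$$
|f|_0+|\nabla f|_0\le C,\qquad |\nabla^2f|_0\le C\Lambda,
$$
$$
|\nabla f(x)-\nabla f(y)|\le C\omega(|x-y|),\qquad |\nabla^2f(x)-\nabla^2f(y)|\le C\omega_2(|x-y|).
$$

Convolve $\sigma$ and $g$ with an even, smooth, compactly supported probability density at scale $\varepsilon$. The results are regular. For $p>2$ this is because convolution does not increase $|\cdot|_p$. For $p\le2$ we also use that the second and third derivatives are $O(\varepsilon^{p-2})$ and $O(\varepsilon^{p-3})$.

The convolution changes $\sigma$ and $g$ uniformly by $O(\varepsilon^{p\wedge2})$. By (2.1) and Gronwall's lemma, it changes $X_T$ and $Y_T$ by $O(\varepsilon^{p\wedge2})$ in $L^2$. It therefore changes $P_Tg$ and $\operatorname{Err}(g)$ by $O(\varepsilon^\kappa)$. **From now on $\sigma$ and $g$ denote the mollified, regular functions.**

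We use the following standard facts for $C_b^\infty$ data and bounded jumps [6, 12]. The flow is smooth in $x$. Its derivatives solve the formally differentiated equations and have moments of all orders, uniformly in $x$. The function $u(t,\cdot)=P_{T-t}g$ has bounded spatial derivatives of all orders, these are $C^1$ in $t$, and $u$ solves the backward Kolmogorov equation.

**Lemma 4.** *The functions $u(t,\cdot)$ are regular, uniformly in $t$. Moreover, for $h\in C_b^\infty$ and $t\le1$,*
$$
|\nabla P_th|\le C\,(P_t|\nabla h|^2)^{1/2}. \tag{3.2}
$$

**Proof.** Write $\|V\|_q^*=\|\sup_t|V_t|\|_q$ for $q\ge2$. If $dV=(AV_-+f)\,dL$ with $|A|\le C$ and $V_s=0$, then (2.1) and Gronwall's lemma give $\|V\|^*_q\le C_q\|f\|^*_q$.

The derivatives $J=\nabla_xX^{s,x}$ and $J'=\nabla_x^2X^{s,x}$ satisfy $J_s=I$, $J'_s=0$ and
$$
dJ=\nabla\sigma(X_-)J_-\,dL,\qquad dJ'=\big(\nabla\sigma(X_-)J'_-+\nabla^2\sigma(X_-)[J_-,J_-]\big)\,dL.
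$$
Hence $\|J\|^*_q\le C_q$ and $\|J'\|^*_q\le C_q\Lambda$. Subtract the equations for two initial points at distance $\rho$. By (2.2), Hölder's inequality and (3.1),
$$
\|J(x)-J(y)\|_q^*\le C_q\,\omega(\rho),\qquad
\|J'(x)-J'(y)\|^*_q\le C_q\big(\Lambda\omega(\rho)+\omega_2(\rho)\big)\le 2C_q\,\omega_2(\rho).
$$
Regularity now follows from Hölder's inequality, (3.1) and the formulas
$$
\nabla u=E[\nabla g(X_T)J_T],\qquad \nabla^2u=E\big[\nabla^2g(X_T)[J_T,J_T]+\nabla g(X_T)J_T'\big].
$$
The first formula and Cauchy–Schwarz give (3.2). ∎

A regular function has $\tilde C^p$ norm at most $C$. Letting $\varepsilon\to0$ in Lemma 4 and using the Arzelà–Ascoli theorem proves Proposition 3(1) for the original data.

### 3.2. Notation for the noise

Let $e_0\in\mathbb R^k$ be the unit vector of the time block. Let $e_l$, $l\ge1$, be the unit vectors of the Wiener block, present only if $\alpha=2$. We call the latter *Brownian marks*. The nonzero points of the unit ball of the jump block are *jump marks*.

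Let $\nu$ be the measure equal to $\pi$ on jump marks and giving mass one to each Brownian mark. Then $\int|v|^2\nu(dv)\le\int|v|^\alpha\nu(dv)\le C$. Write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$.

Let $\mathsf N(dt,dv)$ be the compensated Poisson measure on jump marks, and $dW^l_t$ at the mark $e_l$. Then
$$
dL_t=e_0\,dt+\int v\,\mathsf N(dt,dv).
$$
For a $d\times k$ matrix $\Sigma$, set
$$
\mathcal L^\Sigma f(x)=\nabla f(x)\Sigma e_0+\tfrac12\sum_{l\ge1}\nabla^2f(x)[\Sigma e_l,\Sigma e_l]+\int\big[f(x+\Sigma v)-f(x)-\nabla f(x)\Sigma v\big]\pi(dv),
$$
$$
D_v^\Sigma f(x)=\begin{cases}f(x+\Sigma v)-f(x),&v\text{ a jump mark},\\ \nabla f(x)\Sigma v,&v\text{ a Brownian mark}.\end{cases}
$$
We omit the superscript when $\Sigma=\sigma(x)$. These operators act componentwise. Along any solution $U$ of $(*)$, Itô's formula reads
$$
df(t,U_t)=(\partial_t+\mathcal L)f(t,U_t)\,dt+\int D_vf(t,U_{t-})\,\mathsf N(dt,dv).
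$$

Put $w=\nabla u$, a row vector, and $H=\nabla^2u$. The derivative of $\mathcal L^\Sigma u(t,x)$ with respect to $\Sigma$, at $\Sigma=\sigma(x)$, is the linear form
$$
Q(t,x)[\Xi]=w(t,x)\,\Xi e_0+\int D_vw(t,x)\,\Xi v\,\nu(dv). \tag{3.3}
$$
It satisfies $|Q|\le C(1+\|Dw\|_\nu)$. Differentiating $(\partial_t+\mathcal L)u=0$ gives
$$
F:=(\partial_t+\mathcal L)w,\qquad F_i=-Q[\partial_i\sigma]. \tag{3.4}
$$
We also record that
$$
\partial_jD_vw(t,x)=D_v\partial_jw(t,x)+H(t,x_v)\,\partial_j\sigma(x)v, \tag{3.5}
$$
where $x_v=x+\sigma(x)v$ for jump marks and $x_v=x$ for Brownian marks.

### 3.3. Energy estimates

**Lemma 5.** *Let $U,U'$ solve $(*)$ on $[s,T]$ with $\mathcal F_s$-measurable initial values, and put $\zeta=U'_s-U_s$. Then*
$$
E_s\int_s^T\big(\|Dw\|_\nu^2+|F|^2\big)(t,U_t)\,dt\le C. \tag{3.6}
$$
*For every nonnegative nondecreasing adapted process $S$,*
$$
E_s\int_s^TS_t\big(1+\|Dw(t,U_t)\|_\nu^2\big)\,dt\le C\,E_sS_T. \tag{3.7}
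$$
*Furthermore,*
$$
E_s\int_s^T\Big(\|Dw(t,U'_t)-Dw(t,U_t)\|_\nu^2+|F(t,U'_t)-F(t,U_t)|^2\Big)dt\le C\,\omega(|\zeta|)^2. \tag{3.8}
$$
*Finally, with $F'=(\partial_t+\mathcal L)H$,*
$$
E_s\int_s^T\big(\|DH\|_\nu^2+|F'|^2\big)(t,U_t)\,dt\le C\Lambda^2. \tag{3.9}
$$

**Proof.** Consider a process of the form
$$
dV_t=f_t\,dt+\int\gamma_t(v)\,\mathsf N(dt,dv),\qquad\text{with }V,\ f,\ \|\gamma\|_\nu\text{ bounded}. \tag{3.10}
$$
Itô's formula for $|V|^2$ gives
$$
E_s\int_s^T\|\gamma_t\|_\nu^2\,dt\le E_s|V_T|^2+2E_s\int_s^T|V_t||f_t|\,dt. \tag{3.11}
$$
The processes $V$ below are of the form (3.10) because the data are smooth. In particular, the quantities we absorb into the left side are finite.

*Proof of (3.6).* Take $V=w(\cdot,U)$. Then $|V|\le C$, and $|f|\le C(1+\|\gamma\|_\nu)$ by (3.4). Apply (3.11) and Young's inequality.

*Proof of (3.7).* Put $h_t=1+\|Dw(t,U_t)\|_\nu^2$. By (3.6), $E_r\int_r^Th_t\,dt\le C$ for each $r\ge s$. Take a partition $s=r_0<r_1<\cdots$ of $[s,T]$, and replace $S_t$ by its value at the preceding partition point. With the convention $S_{r_{-1}}=0$, the left side of (3.7) becomes
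$$
\sum_iE_s\Big[(S_{r_i}-S_{r_{i-1}})\,E_{r_i}\int_{r_i}^Th_t\,dt\Big]\le C\,E_sS_T.
$$
Let the mesh tend to zero. A monotone path has only countably many discontinuities, so Fatou's lemma gives (3.7).

*Proof of (3.8).* Take $V=w(\cdot,U')-w(\cdot,U)$ and $S_t=\omega(\sup_{s\le r\le t}|U_r'-U_r|)$. By regularity, (3.3) and (3.4), for almost every $t$,
$$
|V_t|\le CS_t,\qquad |f_t|\le C\|\gamma_t\|_\nu+CS_t\big(1+\|Dw(t,U_t)\|_\nu\big).
$$
The first bound also holds at $t=T$. By (2.2), $E_sS_T^2\le C\omega(|\zeta|)^2$. Applying (3.7) to $S^2$, we get
$$
E_s\int_s^T|f_t|^2dt\le C\,E_s\int_s^T\|\gamma_t\|_\nu^2\,dt+C\omega(|\zeta|)^2.
$$
Combine this with (3.11) and Young's inequality.

*Proof of (3.9).* Let $Q^{(i)}$ be (3.3) with $\partial_iw$ in place of $w$. Differentiating (3.4) and using (3.5) gives
$$
-F'_{ij}=Q^{(i)}[\partial_j\sigma]+Q^{(j)}[\partial_i\sigma]+Q[\partial_{ij}\sigma]+\int H(t,x_v)[\partial_i\sigma\,v,\partial_j\sigma\,v]\,\nu(dv).
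$$
Hence $|F'|\le C\|DH\|_\nu+C\Lambda(1+\|Dw\|_\nu)$. Apply (3.11) to $V=H(\cdot,U)$, which is bounded by $C\Lambda$, and use (3.6) and Young's inequality. ∎

## 4. Duality

Define
$$
m_t=\int_{\eta(t)}^t\!\int\psi_r(v)\,\mathsf N(dr,dv),\qquad
\psi_r(v)=D_v^{\Sigma}\sigma(Y_{r-})\ \text{ with }\Sigma=\sigma(Y_{\eta(r-)}).
$$
This is the martingale part of $\sigma(Y_t)-\sigma(Y_{\eta(t)})$. Since $|\psi_r(v)|\le C|v|$, the argument for (2.1) gives
$$
\|m_t\|_\alpha\le C\varepsilon,\qquad E_{\eta(t)}|m_t|^2\le C\delta. \tag{4.1}
$$
By regularity and (3.1), $|\mathcal L^\Sigma\sigma|\le C\varepsilon^{\kappa-\alpha}$ whenever $|\Sigma|\le|\sigma|_0$. Therefore
$$
|\sigma(Y_t)-\sigma(Y_{\eta(t)})-m_t|\le C\varepsilon^\kappa. \tag{4.2}
$$
For a bounded process $V$, put
$$
\mathcal B(V)=E\int_0^TV_t\otimes m_t\,dt .
$$

**Lemma 6.** *We have*
$$
|\operatorname{Err}(g)|\le C\varepsilon^\kappa+C\,|\mathcal B(w(\cdot,X))|+C\int|v|\,\big|\mathcal B(D_vw(\cdot,X))\big|\,\nu(dv). \tag{4.3}
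$$

**Proof.** Let $\Delta=Y-X$. By Taylor's formula, (3.1) and (2.4),
$$
\operatorname{Err}(g)=E[w(T,X_T)\Delta_T]+O(\varepsilon^\kappa).
$$
We have $d\Delta=\Theta_-\,dL$ with $\Theta_t=\sigma(Y_{\eta(t)})-\sigma(X_t)$. By the product rule and (3.4), the drift of $w(t,X_t)\Delta_t$ is
$$
F\Delta+w\,\Theta e_0+\int D_vw\,\Theta v\,\nu(dv)=Q(t,X_t)\big[\Theta_t-\nabla\sigma(X_t)\Delta_t\big].
$$
The local martingale part is a true martingale, since $\Delta$ has all moments.

Write $\Theta_t-\nabla\sigma(X_t)\Delta_t=R_t-m_t$. Taylor's formula for $\sigma(Y_t)-\sigma(X_t)$ and (4.2) give
$$
|R_t|\le S_t:=C\Big(\varepsilon^\kappa+\sup_{r\le t}|\Delta_r|^\kappa\Big).
$$
By (3.7) and (2.4), $E\int_0^T|Q(t,X_t)|\,|R_t|\,dt\le C\,ES_T\le C\varepsilon^\kappa$. Thus
$$
\operatorname{Err}(g)=-E\int_0^TQ(t,X_t)[m_t]\,dt+O(\varepsilon^\kappa).
$$
Insert (3.3). Fubini's theorem applies because $|D_vw|\le C\Lambda|v|$. ∎

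**Lemma 7.** *Let $I=[s,s']$ have grid endpoints and length at most $\tau$, where $\delta\le\tau\le2$. If $V$ has the form (3.10) on $I$, then*
$$
\Big|E_s\int_IV_t\otimes m_t\,dt\Big|\le C\delta\Big[\tau\Big(E_s\int_I|f_t|^2dt\Big)^{1/2}+E_s\int_I\!\int|\gamma_t(v)|\,|v|\,\nu(dv)\,dt\Big]. \tag{4.4}
$$
*In particular, for $U,U',\zeta$ as in Lemma 5,*
$$
\Big|E_s\int_I\big[w(t,U_t')-w(t,U_t)\big]\otimes m_t\,dt\Big|\le C\delta\,\tau^{1/\alpha}\,\omega(|\zeta|). \tag{4.5}
$$

**Proof.** On each grid step, $m$ is a martingale starting from zero. So for $t\in I$,
$$
E_s[V_t\otimes m_t]=E_s\int_{\eta(t)}^t\Big(f_r\otimes m_r+\int\gamma_r(v)\otimes\psi_r(v)\,\nu(dv)\Big)dr.
$$
Take absolute values and integrate in $t$. Each $r$ is counted for a set of times $t$ of length at most $\delta$. Now (4.4) follows from $|\psi_r(v)|\le C|v|$, Cauchy–Schwarz, and $E_s\int_I|m_r|^2dr\le C\tau\delta\le C\tau^2$.

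For (4.5), take $V=w(\cdot,U')-w(\cdot,U)$. By (3.8), the first term in the bracket of (4.4) is at most $C\tau\,\omega(|\zeta|)$. If $\alpha=2$, Cauchy–Schwarz and (3.8) bound the second term by $C\tau^{1/2}\omega(|\zeta|)$.

If $\alpha<2$, there are only jump marks. We split them at $|v|=\tau^{1/\alpha}$ and use
$$
\int_{|v|\le\tau^{1/\alpha}}|v|^2\pi(dv)\le C\tau^{2/\alpha-1},\qquad
\int_{|v|>\tau^{1/\alpha}}|v|\,\pi(dv)\le C\tau^{1/\alpha-1}.
$$
By Cauchy–Schwarz and (3.8), the smaller marks contribute at most $C\tau^{1/2}\tau^{1/\alpha-1/2}\omega(|\zeta|)$. For the larger marks, regularity gives $|\gamma_t(v)|\le C\omega(|U'_{t-}-U_{t-}|)$. By (2.2), they contribute at most $C\tau\cdot\tau^{1/\alpha-1}\omega(|\zeta|)$. ∎

Applying (4.4) on $[0,T]$ and using (3.6), we obtain
$$
|\mathcal B(w(\cdot,X))|\le C\delta. \tag{4.6}
$$
It remains to bound the last term of (4.3).

## 5. The multiscale estimate

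For $z\in\mathbb R^k$ with $0<|z|\le1$, put
$$
\hat X_t=X_t+\sigma(X_t)z,\qquad B(z)=\mathcal B\big(w(\cdot,\hat X)-w(\cdot,X)\big).
$$

**Proposition 8.** $\ |B(z)|\le C\,|z|^{\alpha-1}\varphi_p(\delta)$.

**Proof.**

*Step 1: restarting on dyadic scales.* The process $\hat X$ is an approximate solution of $(*)$. Indeed,
$$
\hat X_t-X_t^{s,\hat X_s}=\big(\sigma(X_t)-\sigma(X_s)\big)z-\big[X_t^{s,\hat X_s}-X_t-(\hat X_s-X_s)\big],
$$
so (2.3) gives
$$
\|\hat X_t-X_t^{s,\hat X_s}\|_\alpha\le C|z|(t-s)^{1/\alpha}. \tag{5.1}
$$

Let $j_*$ be the largest integer with $2^{-j_*}\ge\delta$. For $0\le j\le j_*$, let $\mathcal P_j$ be the partition of $[0,T]$ whose points are $T$ and the $\eta(i2^{-j})$ with $0\le i2^{-j}<T$. These partitions are nested and consist of grid points. The partition $\mathcal P_j$ has at most $2^j$ intervals, each of length at most $\tau_j:=2^{1-j}$.

Define $X^{-1}=X$, and for $j\ge0$
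$$
X^j_t=X_t^{s,\hat X_s}\qquad\text{for }t\in[s,s'),\quad [s,s']\in\mathcal P_j.
$$
On each $I=[s,s']\in\mathcal P_j$, both $X^{j-1}$ and $X^j$ solve $(*)$ up to time $s'$. Their initial values differ by $\zeta_I=\hat X_s-X_s^{j-1}$, and
$$
\|\zeta_I\|_\alpha\le C\rho_j,\qquad \rho_j:=|z|\,2^{-j/\alpha}. \tag{5.2}
$$
For $j\ge1$ this is (5.1). For $j=0$ we have $\zeta_I=\sigma(X_0)z$.

Now telescope:
$$
B(z)=\mathcal B\big(w(\cdot,\hat X)-w(\cdot,X^{j_*})\big)+\sum_{j=0}^{j_*}A_j,\qquad
A_j=\mathcal B\big(w(\cdot,X^j)-w(\cdot,X^{j-1})\big).
$$
Since $\tau_{j_*}<4\delta$, Hölder's inequality with (3.1), (4.1) and (5.1) bounds the first term by
$$
C\varepsilon^{\kappa-\alpha}\sup_{t<T}\|\hat X_t-X_t^{j_*}\|_\alpha^{\alpha-1}\|m_t\|_\alpha\le C|z|^{\alpha-1}\varepsilon^\kappa. \tag{5.3}
$$

*Step 2: a first-order bound.* Sum (4.5) over $\mathcal P_j$ and use (5.2). This gives
$$
|A_j|\le C\delta\,2^{j(1-1/\alpha)}\omega(\rho_j)=C\delta\,|z|^{\alpha-1}\rho_j^{1-\alpha}\omega(\rho_j). \tag{5.4}
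$$
The $\rho_j$ form a geometric sequence in $(0,1]$. Hence, if $p\le2$,
$$
\sum_{\rho_j>\varepsilon}|A_j|\le C\delta|z|^{\alpha-1}\sum_{\rho_j>\varepsilon}\rho_j^{p-\alpha}\le C|z|^{\alpha-1}\varphi_p(\delta). \tag{5.5}
$$
If $\alpha<2$, then $p\le2$, and also
$$
\sum_{\rho_j\le\varepsilon}|A_j|\le C\delta|z|^{\alpha-1}\Lambda\sum_{\rho_j\le\varepsilon}\rho_j^{2-\alpha}\le C|z|^{\alpha-1}\varepsilon^p.
$$
This proves the proposition for $\alpha<2$.

*Step 3: a second-order bound for $\alpha=2$.* Put
$$
\mathcal V_j=\Big(E\int_0^T\|DH(t,X_t^j)\|_\nu^2\,dt\Big)^{1/2}.
$$
By (3.9), $\mathcal V_{-1}\le C\Lambda$. We shall prove, for $0\le j\le j_*$,
$$
\mathcal V_j\le\mathcal V_{j-1}+C\big(\Lambda+2^{j/2}\omega_2(\rho_j)\big), \tag{5.6}
$$
$$
|A_j|\le C\delta|z|\big[2^{-j/2}(\mathcal V_{j-1}+\Lambda)+\omega_2(\rho_j)\big]. \tag{5.7}
$$

Fix $I=[s,s']\in\mathcal P_j$, and write $\tau=\tau_j$ and $\zeta=\zeta_I$. Let $U,U'$ be the solutions of $(*)$ that agree with $X^{j-1},X^j$ on $[s,s')$. Set
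$$
M_I=\int_I\!\int D_vH(t,U_{t-})\,\mathsf N(dt,dv),
$$
and define $M_I'$ likewise with $U'$. By the Itô isometry and the triangle inequality,
$$
\sum_I\|M_I\|_2^2=\mathcal V_{j-1}^2,\qquad |\mathcal V_j-\mathcal V_{j-1}|^2\le\sum_I\|M_I'-M_I\|_2^2. \tag{5.8}
$$
By Itô's formula and (3.9),
$$
\|H(s',U_{s'})-H(s,U_s)-M_I\|_{2,s}\le C\Lambda\tau^{1/2}, \tag{5.9}
$$
and the same holds for $U'$. At $t=s$ and $t=s'$, regularity, (2.2) and (5.2) give $\|H(t,U'_t)-H(t,U_t)\|_2\le C\omega_2(\rho_j)$. Therefore
$$
\|M'_I-M_I\|_2\le C\big(\omega_2(\rho_j)+\Lambda\tau^{1/2}\big),
$$
and (5.6) follows from (5.8).

For (5.7), let $V=w(\cdot,U')-w(\cdot,U)$, with $f,\gamma$ as in (3.10). Taylor's formula and (2.2) with $q=4$ give
$$
\|V_t-H(t,U_t)(U_t'-U_t)\|_{2,s}\le C|\zeta|\,\omega_2(|\zeta|),\qquad t\in I.
$$
By (2.3), $\|U'_{s'}-U_{s'}-\zeta\|_{2,s}\le C\tau^{1/2}|\zeta|$. Combining these bounds with (5.9) yields
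$$
\|V_{s'}-V_s\|_{2,s}\le C|\zeta|\big(\|M_I\|_{2,s}+\Lambda\tau^{1/2}+\omega_2(|\zeta|)\big). \tag{5.10}
$$
By (3.8), $(E_s\int_I|f_t|^2dt)^{1/2}\le C\Lambda|\zeta|$. Consequently
$$
\Big(E_s\int_I\|\gamma_t\|_\nu^2\,dt\Big)^{1/2}=\Big\|V_{s'}-V_s-\int_If_t\,dt\Big\|_{2,s}
$$
also satisfies the bound in (5.10). Insert this in (4.4), using Cauchy–Schwarz in $(t,v)$. Then take expectations, using Cauchy–Schwarz and (5.2). We get
$$
\Big|E\int_IV_t\otimes m_t\,dt\Big|\le C\delta\,\tau^{1/2}\rho_j\big(\|M_I\|_2+\Lambda\tau^{1/2}+\omega_2(\rho_j)\big).
$$
Here $\tau^{1/2}\rho_j\le C|z|2^{-j}$, and $\sum_I\|M_I\|_2\le2^{j/2}\mathcal V_{j-1}$ by (5.8). Summing over the at most $2^j$ intervals proves (5.7).

*Step 4: summation for $\alpha=2$.* Iterating (5.6) and inserting the result in (5.7) gives
$$
|A_j|\le C\delta|z|\Big[\Lambda(j+1)2^{-j/2}+\sum_{i=0}^j2^{(i-j)/2}\omega_2(\rho_i)\Big].
$$
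Let $j_0=0$ if $p>2$. If $p\le2$, let $j_0$ be the first index $j\ge0$ with $\rho_j\le\varepsilon$. In both cases $\sum_{i\ge j_0}\omega_2(\rho_i)\le C\Lambda$. Since $\omega_2\le\Lambda$, we also have
$$
\sum_{j\ge j_0}\sum_{i<j_0}2^{(i-j)/2}\omega_2(\rho_i)\le C\Lambda.
$$
Hence
$$
\sum_{j_0\le j\le j_*}|A_j|\le C\delta|z|\Lambda=C|z|\varepsilon^\kappa.
$$
The indices $j<j_0$ are covered by (5.5). ∎

### Proof of Proposition 3(2)

For a jump mark $v$, we have $\mathcal B(D_vw(\cdot,X))=B(v)$. For a Brownian mark, which occurs only when $\alpha=2$, dominated convergence gives
$$
\mathcal B(D_vw(\cdot,X))=\lim_{\lambda\downarrow0}\lambda^{-1}B(\lambda v).
$$
In both cases Proposition 8 gives $|\mathcal B(D_vw(\cdot,X))|\le C|v|^{\alpha-1}\varphi_p(\delta)$. Since $\int|v|^\alpha\nu(dv)\le C$, estimates (4.3) and (4.6) yield $|\operatorname{Err}(g)|\le C\varphi_p(\delta)$.

It remains to remove the logarithm when $p=\alpha=2$ and (1.2) holds. Then $\Lambda=1$, and we may take $\alpha_0\in(1,2)$. Split $m=m^{\rm J}+m^{\rm W}$ according to jump and Brownian marks, and split $\mathcal B=\mathcal B^{\rm J}+\mathcal B^{\rm W}$ accordingly.

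*The jump part.* For $m^{\rm J}$, only jump marks appear in (4.4). The splitting argument of Lemma 7 therefore gives (4.5) with $\tau^{1/\alpha_0}$ in place of $\tau^{1/\alpha}$. So (5.4) is replaced by
$$
|A^{\rm J}_j|\le C\delta|z|\,2^{j(1/2-1/\alpha_0)},
$$
which is summable in $j$. Estimate (5.3) is unchanged. As above, it follows that $|\mathcal B^{\rm J}(D_vw(\cdot,X))|\le C\delta|v|$ for every mark $v$.

*The Brownian part.* Fix $t$ and a mark $v$, and let $h=D_vw(t,\cdot)\in C_b^\infty$. On $[\eta(t),t]$, compute the covariation of the martingale $r\mapsto P_{t-r}h(X_r)$ with $m^{\rm W}$. Together with (3.2), this gives
$$
|E[h(X_t)\otimes m_t^{\rm W}]|\le C\int_{\eta(t)}^tE|\nabla P_{t-r}h(X_r)|\,dr\le C\delta\,\|\nabla h(X_t)\|_2.
$$
By (3.5), $|\nabla h|\le|D_vH(t,\cdot)|+C|v|$. Cauchy–Schwarz and (3.9) now give
$$
\int|v|\,|\mathcal B^{\rm W}(D_vw(\cdot,X))|\,\nu(dv)\le C\delta\Big[1+\Big(E\int_0^T\|DH(t,X_t)\|_\nu^2\,dt\Big)^{1/2}\Big]\le C\delta.
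$$

Thus (4.3) and (4.6) give $|\operatorname{Err}(g)|\le C\delta$. This completes the proofs of Proposition 3 and Theorem 1. ∎

## 6. Proof of Theorem 2

We construct a smooth function $\Psi$ that vanishes along the exact solution but is of the size of one noise increment along the scheme. We identify $\mathbb C$ with $\mathbb R^2$.

### The noise

Let $S$ be the symmetric real pure-jump Lévy process with Lévy measure
$$
\pi_S(dv)=|v|^{-1-\alpha}\big(\log(e/|v|)\big)^{-2}\,\mathbf 1_{\{|v|\le1\}}\,dv.
$$
Then $\int|v|^\alpha\pi_S(dv)<\infty$. Define $\varrho=\varrho_n$ by $\pi_S(|v|>\varrho)=n$. For large $n$,
$$
n\ge\pi_S(\varrho<|v|<2\varrho)\ge c\varrho^{-\alpha}\big(\log(e/\varrho)\big)^{-2},
$$
and therefore
$$
\log(1/\varrho)\le C\log n,\qquad \varrho^p\ge c\,n^{-p/\alpha}(\log n)^{-2}. \tag{6.1}
$$

With probability $e^{-1}$, the process $S$ has exactly one jump of modulus greater than $\varrho$ in $[0,1/n]$. The contribution of the smaller jumps is independent and symmetric, so $P(|S_{1/n}|\ge\varrho)\ge1/(2e)$. Since $P(|S_{1/n}|>1)\to0$, for large $n$ we have
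$$
P(\varrho\le|S_{1/n}|\le1)\ge c. \tag{6.2}
$$

### The equation

Let $N$ be an independent Poisson process of rate one. Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi(0)=1$ and $\chi=0$ on $[1,\infty)$. Choose $\vartheta\in C_c^\infty(\mathbb C;\mathbb C)$ with $\vartheta(y)=y$ for $|y|\le2$. In $\mathbb R\times\mathbb R\times\mathbb C$, starting from zero, consider
$$
dX^1=dN,\qquad dX^2=\chi(X^1_-)\,dS,\qquad dX^3=\chi(X^1_-)\,e^{iX^2_-}\,dN.
$$
This has the form (1.1) with $C_b^\infty$ coefficients and $Z=(S,2N)$; the factor $2$ avoids compensation. Put
$$
\Psi(x)=(1-\chi(x_1))\big(\vartheta(x_3)-e^{ix_2}\big)\in C_b^\infty.
$$
Before the first jump time $\theta$ of $N$, we have $X^1=0$. From then on, $X^2=S_\theta$ and $X^3=e^{iS_\theta}$ almost surely. Hence $\Psi(X_t)=0$ for all $t$.

Let $\Omega_n$ be the event that $N_{1/2}=N_1=1$ and that the increment of $S$ over the step $(t_l,t_{l+1}]$ containing $\theta$ has modulus in $[\varrho,1]$. By independence and (6.2), $P(\Omega_n)\ge c$.

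On $\Omega_n$, for $n\ge4$, we have $t_{l+1}\le3/4$. The process $\Psi(Y_{\eta(t)})$ vanishes for $t<t_{l+1}$, and
$$
\Psi(Y_{\eta(t)})=e^{iS_{t_l}}-e^{iS_{t_{l+1}}},\qquad |\Psi(Y_{\eta(t)})|\ge\varrho/2,\qquad t_{l+1}\le t\le1. \tag{6.3}
$$

### The three lower bounds

**(a)** Take $g=|\Psi|^p$, which belongs to $\tilde C^p$. By (6.3), $\operatorname{Err}(g)\ge c\varrho^p$.

**(b)** Here $\alpha\ge p\ge1$, so a drift is allowed. Add the coordinate $dX^4=|\Psi(X)|^p\,dt$, with $X^4_0=0$. Take $g\in C_b^\infty$ equal to $x_4$ when $0\le x_4\le|\Psi|_0^p$. Then $g(X_1)=0$ and $g(Y_1)\ge0$. On $\Omega_n$ we have $g(Y_1)\ge\frac14(\varrho/2)^p$. So $\operatorname{Err}(g)\ge c\varrho^p$.

**(c)** Let $\Gamma$ be an independent compound Poisson process whose Lévy measure is carried by $[e,\infty)$ and has tail $\pi_\Gamma([y,\infty))=y^{-p}(\log y)^{-2}$ for $y\ge e$. This measure has a finite $p$-th moment. Add the complex coordinate $dX^4=\Psi(X_-)\,d\Gamma$, with $X^4_0=0$. Take a smooth $g=g(x_4)$ with values in $[0,1]$, such that $g(0)=0$ and $g=1$ for $|x_4|\ge1/2$.

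Then $g(X_1)=0$. By (6.3), $g(Y_1)=1$ whenever $\Omega_n$ occurs and $\Gamma$ has a jump of size at least $1/\varrho$ in $(3/4,1]$. Hence
$$
\operatorname{Err}(g)\ge c\varrho^p\big(\log(1/\varrho)\big)^{-2}.
$$

In all three cases, (6.1) gives the stated bound.

### Removing the logarithms

If $\pi$ may depend on $n$, take $\varrho=n^{-1/\alpha}$. Let $\pi_S$ put mass $n/2$ at each of $\pm\varrho$, and let $\pi_\Gamma$ put mass $\varrho^p$ at $1/\varrho$. Then $(H_p)$ holds with a fixed $K$, and (6.2) holds with $c=e^{-1}$. The three arguments give $\operatorname{Err}(g)\ge c\,n^{-p/\alpha}$.

For $\alpha=2$, consider instead the diffusion
$$
dX=\vartheta(X)\big(i\,dW-\tfrac12\,dt\big),\qquad X_0=1,
$$
and put $\Psi=|\vartheta|^2-1$. Then $X=e^{iW}$, so $\Psi(X)=0$. Until its grid values leave the disc of radius $2$, the scheme satisfies
$$
|Y_{t_j}|^2=\prod_{l<j}(1+\xi_l),\qquad \xi_l=(W_{t_{l+1}}-W_{t_l})^2-\frac1n+\frac1{4n^2}.
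$$
By Donsker's theorem, $\sqrt n\sum_{l<\lfloor nt\rfloor}\xi_l$ converges in law, as a process, to $\sqrt2\,W'_t$, where $W'$ is a Brownian motion. Also $\sqrt n\sum_l\xi_l^2\to0$ in probability. Taking logarithms of the product shows that the exit probability tends to zero and that $\sqrt n\,\Psi(Y_{\eta(\cdot)})$ converges in law to $\sqrt2\,W'$. By Fatou's lemma, the constructions in (a) and (b) give $\liminf_n n^{p/2}\operatorname{Err}(g)>0$.

### The order cannot exceed one

Return to the equation driven by $S$ and $N$. Take a smooth $g=g(x_3)$ with values in $[0,1]$, equal to $0$ for $|x_3|\le1$ and to $1$ for $|x_3|\ge2$. Then $g(X_1)=0$. If $N$ has exactly two jumps in $[0,1]$ and they fall in the same step, then $|Y_1^3|=2$. This event has probability $1/(2en)$, so $\operatorname{Err}(g)\ge1/(2en)$. ∎

## References

1. E. Clément, A. Kohatsu-Higa, D. Lamberton, *A duality approach for the weak approximation of stochastic differential equations*, Ann. Appl. Probab. 16 (2006); arXiv:math/0610178.
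2. J. Jacod, T. Kurtz, S. Méléard, P. Protter, *The approximate Euler method for Lévy driven stochastic differential equations*, Ann. Inst. H. Poincaré Probab. Statist. 41 (2005), 523–558.
3. B. Jourdain, S. Menozzi, *Weak error for SDEs with additive stable noise and singular drift: choose the test function in the same space as the drift!*, arXiv:2604.20323 (2026).
4. A. Kohatsu-Higa, R. Pettersson, *Variance reduction methods for simulation of densities on Wiener space*, SIAM J. Numer. Anal. 40 (2002).
5. V. Konakov, S. Menozzi, *Weak error for the Euler scheme approximation of diffusions with non-smooth coefficients*, Electron. J. Probab. 22 (2017).
6. H. Kunita, *Stochastic Flows and Jump-Diffusions*, Springer, 2019.
7. K. Lê, *A stochastic sewing lemma and applications*, Electron. J. Probab. 25 (2020).
8. R. Mikulevičius, *On the rate of convergence of simple and jump-adapted weak Euler schemes for Lévy driven SDEs*, Stochastic Process. Appl. 122 (2012); arXiv:1110.2473.
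9. R. Mikulevičius, E. Platen, *Rate of convergence of the Euler approximation for diffusion processes*, Math. Nachr. 151 (1991), 233–239.
10. R. Mikulevičius, F. Xu, *On the rate of convergence of strong Euler approximation for SDEs driven by Lévy processes*, Stochastics 90 (2018), 569–604.
11. R. Mikulevičius, C. Zhang, *On the rate of convergence of weak Euler approximation for nondegenerate SDEs driven by Lévy processes*, Stochastic Process. Appl. 121 (2011), 1720–1748; arXiv:1103.2831.
12. P. Protter, D. Talay, *The Euler scheme for Lévy driven stochastic differential equations*, Ann. Probab. 25 (1997), 393–423.
13. J. Zhang, *A numerical scheme for BSDEs*, Ann. Appl. Probab. 14 (2004), 459–488.
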